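\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim $#1$}.\ }

\begin{document}

\title[On the Bose--Burton problem]{On the Bose--Burton problem for symplectic polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(2n+1,q)$ be the symplectic polar space over a finite field of odd order $q$. For every $1\leq s<n$ we determine the smallest sets of points meeting all its totally isotropic $s$-spaces. When $q$ exceeds an absolute constant, we also determine the smallest such sets which do not come from a linear subspace.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $2n+2$ over $\F_q$ with a nondegenerate alternating form $\omega$, and let $W(2n+1,q)$ be the polar space of its totally isotropic subspaces. Dimensions will always be vector dimensions, while an \emph{$s$-space} is a subspace of dimension $s+1$. A set of points of $\mathbb{P}(V)$ is \emph{$s$-blocking} if it meets every totally isotropic $s$-space.

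By a classical theorem of Bose and Burton \cite{BB}, the smallest sets meeting all the $s$-spaces of a finite projective space are the subspaces of codimension $s$. The same question for polar spaces was studied systematically by Metsch (see the survey \cite{M1}). He solved it for the non-maximal subspaces of nonsingular quadrics in \cite{M2,M3,M4}, and he treated Hermitian varieties in \cite{M6}. These results include $W(2n+1,q)$ for $q$ even, which is isomorphic to the parabolic quadric $Q(2n+2,q)$.

For $q$ odd there is no such isomorphism. Here the previous work known to us concerns the maximal subspaces, that is, the case $s=n$ (see \cite{M5,KM,DKM}). For $s<n$, applying \cite{BB} in each maximal subspace gives the lower bound $(q^{n+1}+1)(q^{n-s}+\dots+q+1)$, but to our knowledge the following problem has remained open.

\medskip

\noindent\textit{Problem (B-B)}. For $q$ odd and $1\leq s<n$, find the smallest $s$-blocking sets of $W(2n+1,q)$.

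\medskip

In this note we solve \textit{Problem (B-B)} for all values of the parameters. Call \emph{linear} a set of the form $\Sigma\setminus\Sigma^\perp$, where $\Sigma$ is a subspace of codimension $s$. Linear sets are $s$-blocking (Lemma \ref{basic}). Put
$$b_s:=q^{2n+1-s}+q^{2n-s}+\dots+q^{s}\ .$$
Our two main results are the following.

\begin{thm}\label{thm1}
Let $q$ be odd and $1\leq s<n$. Every $s$-blocking set $B$ of $W(2n+1,q)$ satisfies
$$|B|\geq b_s\ ,$$
and equality holds if and only if $B=U^\perp\setminus U$ for a totally isotropic subspace $U$ of dimension $s$.
\end{thm}

\begin{thm}\label{thm2}
There is an absolute constant $q_0$ with the following property. Let $q\geq q_0$ be odd and $1\leq s<n$. Every $s$-blocking set $B$ of $W(2n+1,q)$ which contains no linear set satisfies
$$|B|\geq b'_s:=b_s+q^{2n-s}-q^s-q^{s-1}\ ,$$
and equality holds if and only if
\begin{equation}\label{switch}
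B=\big(U^\perp\setminus(U\cup L)\big)\cup\big(L^\perp\setminus U^\perp\big)\ ,
\end{equation}
where $U$ is totally isotropic of dimension $s$, and $L\subset U^\perp$ is a subspace of dimension $s+1$ whose radical $L\cap L^\perp$ is a hyperplane of $U$.
\end{thm}

Both hypotheses of Theorem \ref{thm1} are necessary. For $q$ even and $n\geq2$, an elliptic quadric with polar form $\omega$ is $1$-blocking and has $b_1+1-q^n$ points. For $s=n$, a case which we do not treat, the set \eqref{switch} has $b_n-q^{n-1}$ points; it is a truncated cone over the known blocking set of $W(3,q)$ of size $q^2+q-1$ (see \cite{DKM}).

Both proofs pass from dimension $2n+2$ to dimension $2n$ by projecting a section $B\cap Z^\perp$ from a point $Z\notin B$, as is usual in the papers quoted above. The main new step for Theorem \ref{thm1} is Proposition \ref{lines}. For Theorem \ref{thm2} we show, by counting quadrangles, that a small blocking set is almost closed under addition.

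\section{Notation and preliminary results}

From now on $q$ is odd, and we write t.i.\ for totally isotropic. A line which is not t.i.\ is \emph{hyperbolic}. Unless we speak of vectors, a subspace is identified with its set of points. Put $[j]:=(q^j-1)/(q-1)$ and $m:=n+1-s\geq2$, so that
$$\dim V=2m+2s\ ,\qquad b_s=q^s[2m]=[2m+s]-[s]\ .$$
In inductions on $s$ the integer $m$ is kept fixed, and $b_j$, $b'_j$ refer to this $m$ and to dimension $2m+2j$. The only $0$-blocking set is the whole space, which has $b_0=[2m]$ points.

\begin{rem}\label{known}
A set of points meeting all the hyperplanes of $\mathbb{P}^d(\F_q)$, $d\geq2$, has at least $q+1$ points, with equality only for a line $($\cite{BB}$)$. If it has fewer than $q+\sqrt q+1$ points, then it contains a line $($\cite{Br} for $d=2$, \cite{Be} in general$)$.
\end{rem}

\begin{lem}\label{basic}
{\rm (a)} Linear sets are $s$-blocking.

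{\rm (b)} Let $B$ be $s$-blocking, and let $H$ be a t.i.\ subspace of dimension $j\leq s$ disjoint from $B$. Then the image $B_H$ of $B\cap H^\perp$ in $H^\perp/H$ is $(s-j)$-blocking.
\end{lem}

\begin{proof}
Let $G$ be a t.i.\ $s$-space and $i:=\dim(G\cap\Sigma^\perp)$. The pairing between $G$ and $\Sigma^\perp$ has rank at most $s-i$. Hence $\dim(G\cap\Sigma)\geq i+1$, which gives (a). For (b), the preimage of a t.i.\ $(s-j)$-space of $H^\perp/H$ is a t.i.\ $s$-space, and it meets $B$ outside $H$.
\end{proof}

The next lemma is the usual eigenvalue estimate.

\begin{lem}\label{eigen}
Let $\dim V=2r$ and $\rho:=[2r-1]/[2r]$. The $0$--$1$ matrix of the relation $\perp$ on points has the form $\rho J+E$, where $J$ is the all-one matrix, $EJ=0$, and $E$ has operator norm $q^{r-1}$. Moreover, for every set of points $D\neq\mathbb{P}(V)$,
\begin{enumerate}
\item[(a)] $\sum_Y\big(|D\cap Y^\perp|-\rho|D|\big)^2\leq q^{2r-2}|D|$, where $Y$ runs over all points;
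\item[(b)] the mean of $|D\cap Z^\perp|$ over $Z\notin D$ is at most $\big(\rho+q^{r-1}/[2r]\big)|D|$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix is symmetric, its row sums are $[2r-1]$, and its square is $q^{2r-2}I+[2r-2]J$. This gives the first assertion and (a). The indicator vectors of $D$ and of its complement have opposite components orthogonal to the constants, of squared norm $|D|([2r]-|D|)/[2r]$. This gives (b).
\end{proof}

A function $g$ on a set of vectors is \emph{homogeneous} if $g(cv)=cg(v)$ for $c\in\F_q^*$; we put $g(0):=0$. The parity of $q$ enters through the following lemma. For $U_0=0$, part (b) is a form of the known fact that the natural embedding of a symplectic polar space of odd characteristic is universal.

\begin{lem}\label{sign}
Let $V_0$ be a vector space with an alternating form $\omega$ whose radical $U_0$ has codimension at least $4$.

{\rm (a)} Let $h,h'\subset V_0$ be orthogonal hyperbolic lines, and let $\alpha:h\to h'$ be linear with $\omega(\alpha x,\alpha x')=-\omega(x,x')$. Then the lines $\langle x,\alpha x\rangle$, $0\neq x\in h$, and the graphs of $\alpha$ and $-\alpha$ are t.i. A function $g$ which is linear on each of these lines is linear on $h$ and on $h'$.

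{\rm (b)} If a homogeneous function $g:V_0\setminus U_0\to\F_q$ is linear on every t.i.\ line disjoint from $U_0$, then it extends to a linear form on $V_0$.
\end{lem}

\begin{proof}
(a) The first assertion is clear. The two functions $g(x\pm\alpha x)=g(x)\pm g(\alpha x)$ are linear in $x\in h$. Take their sum and their difference, and divide by $2$.

(b) Every hyperbolic line $h$ admits $h'$ and $\alpha$ as in (a), and $h+h'$ is disjoint from $U_0$. So $g(x+x')=g(x)+g(x')$ whenever $x,x'$ are independent modulo $U_0$. In particular, $g$ is linear on a complement of $U_0$. For such $x,x'$ and $u\in U_0$ we have
$$g(x+u)+g(x')=g(x+x'+u)=g(x)+g(x'+u)\ .$$
Therefore $g(x+u)-g(x)$ does not depend on $x\notin U_0$. It is then additive and homogeneous in $u$, and the statement follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first consider lines (Subsection \ref{sub1}), and then reduce the remaining cases to this one (Subsection \ref{sub2}). By Lemma \ref{basic}, the sets $U^\perp\setminus U$ in the statement are $s$-blocking, and they have $b_s$ points.

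\subsection{Case $s=1$.}\label{sub1}
Here $\dim V=2m+2$, $b_1=[2m]+q^{2m}-1$, and $B$ is a $1$-blocking set. For $Z\notin B$, each of the $[2m]$ t.i.\ lines through $Z$ meets $B$, so that
$$\varepsilon(Z):=|B\cap Z^\perp|-[2m]\geq0\ .$$

\claim{1} Let $Z\notin B$. If $\varepsilon(Z)=0$, or if $m=2$ and $\varepsilon(Z)\leq q$, then $B$ contains a hyperplane $\Lambda$ of $Z^\perp$.

\medskip

\noindent\textit{Proof.} Write $Z=\langle z\rangle$ and $Z^\perp=Z\oplus V_0$. Let $T$ be the set of points $\langle v\rangle$ of $V_0$ for which $\langle z,v\rangle$ meets $B$ more than once. Then $|T|\leq\varepsilon(Z)$. Outside $T$, the condition $\langle v+g(v)z\rangle\in B$ defines a homogeneous function $g$. If a t.i.\ line $l\subset V_0$ misses $T$, then the t.i.\ plane $Z+l$ contains exactly $q+1$ points of $B$. They form a line by Remark \ref{known}, so $g$ is linear on $l$. If $T=\emptyset$, we conclude by Lemma \ref{sign}(b).

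Now let $m=2$ and $|T|\leq q$. Each point of $V_0$ lies on a fraction $1/(q^2+1)$ of its hyperbolic lines. Since $2q<q^2+1$, some orthogonal pair of hyperbolic lines $h,h'\subset V_0$ misses $T$. Call \emph{transversal} a line meeting both $h$ and $h'$. Transversals are t.i., and each point outside $h\cup h'$ lies on exactly one of them. Hence at most $q$ transversals meet $T$; call these \emph{bad}.

The maps $\alpha:h\to h'$ of Lemma \ref{sign}(a) form a coset of $\mathrm{SL}_2(\F_q)$, and a given transversal is of the form $\langle x,\alpha x\rangle$ for a fraction $1/(q+1)$ of them. So for some $\alpha$ no line $\langle x,\alpha x\rangle$ is bad. The graphs of $\pm\alpha$ lie in the union of these lines, and thus miss $T$. By Lemma \ref{sign}(a), $g$ agrees on $h\cup h'$ with a linear form $\lambda$ on $V_0$. Then $g=\lambda$ on every transversal which is not bad. Let $\Lambda:=\{v+\lambda(v)z:v\in V_0\}$.

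It remains to see that $X:=\langle v+\lambda(v)z\rangle\in B$ when $\langle v\rangle\notin h\cup h'$ lies on a bad transversal $t$. Each of the at most $q-1$ other bad transversals meets exactly one t.i.\ line of $V_0$ through $\langle v\rangle$. So one such line $l\neq t$ meets none of them. In the plane $Z+l$, all the points of $B$ then lie on the two lines $\Lambda\cap(Z+l)$ and $\langle z,v\rangle$, which meet at $X$. A third line through $X$ in this plane must meet $B$, whence $X\in B$. \hfill{Q.E.D.}

\claim{2} Suppose that $|B|\leq b_1+q-1$ and that $B$ contains a nondegenerate subspace $\Lambda$ of dimension $2m$. Then $B\supseteq P^\perp\setminus\{P\}$ for some point $P\in\Lambda^\perp$.

\medskip

\noindent\textit{Proof.} For a nonzero vector $z\in\Lambda^\perp$, let $S_z$ be the set of nonzero vectors $v\in\Lambda$ with $\langle z+v\rangle\in B$. Choose $z$ with $a:=|S_z|$ maximal. Let $C$ be the set of nonzero vectors of $\Lambda$ outside $S_z$, and put $c:=|C|$, so that $a+c=q^{2m}-1$. It is enough to prove that $c=0$.

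Take $z'\in\Lambda^\perp$ with $\omega(z,z')=1$, and give each vector $u\in\Lambda$ the weight
$$w(u):=|\{t\in\F_q: u\in S_{z'+tz}\}|\leq q\ .$$
The total weight $w_0$ satisfies $w_0\leq qa$ and, by the hypothesis on $|B|$, $w_0\leq c+q-1$. For $0\neq v\in\Lambda$ consider the affine hyperplane $H_v:=\{u\in\Lambda:\omega(v,u)=-1\}$. We have
\begin{equation}\label{total}
\sum_{v\neq0}w(H_v)=q^{2m-1}w_0\ .
\end{equation}
If $u\in H_v$, the line $\langle z+v,z'+u\rangle$ is t.i. So for $v\in C$ there is a $t$ with $u+tv\in S_{z'+tz}$. As $H_v$ is invariant under translation by multiples of $v$, this gives $w(H_v)\geq q^{2m-1}$ for every $v\in C$. By \eqref{total} we get $c\leq w_0\leq qa$, hence
$$a\geq\frac{q^{2m}-1}{q+1}\geq(q-1)(q^2+1)\ .$$
By \eqref{total} again, the mean of $w(H_v)$ over $v\in S_z$ is at most $q^{2m-1}(q-1)/a$.

Assume that $c>0$. Then $w_0\geq q^{2m-1}$, and so $c\geq q^2(q-1)$. A vector of $\Lambda$ lies on $[2m]$ affine hyperplanes, and two distinct vectors lie on $[2m-1]$. Summing over all affine hyperplanes $H$ of $\Lambda$, we obtain
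$$\sum_H\Big(w(H)-\frac{w_0}{q}\Big)^2=q^{2m-1}\sum_uw(u)^2-\frac{w_0^2}{q}\leq q^{2m}(c+q-1)\ .$$
On the other hand, the gap between the means of $w(H_v)$ over $C$ and over $S_z$ shows that this sum is at least
$$\frac{ac}{a+c}\,q^{4m-2}\Big(1-\frac{q-1}{a}\Big)^2\geq c\,q^{2m-2}\big(a-2(q-1)\big)\ .$$
Therefore $(q-1)(q^2-1)\leq a-2(q-1)\leq q^2+1$, which is false for $q\geq3$. \hfill{Q.E.D.}

\begin{prop}\label{lines}
Let $B\neq\mathbb{P}(V)$ be $1$-blocking, where $\dim V=2m+2\geq6$. Then there is a point $Z\notin B$ with $|B\setminus Z^\perp|\geq q^{2m}-1$. In particular, $|B|\geq b_1$.
\end{prop}

\begin{proof}
We use induction on $m$. Choose $Z\notin B$ with $d:=|B\setminus Z^\perp|$ maximal, and put $\mu:=\varepsilon(Z)$. Thus $|B|=d+[2m]+\mu$. Suppose that $d\leq q^{2m}-2$. Lemma \ref{eigen}(b) gives $d\geq|B|\,q^m(q-1)/(q^{m+1}+1)$, that is,
$$[2m]+\mu\leq\frac{q^m+1}{q^m(q-1)}\,d\ .$$
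Hence $\mu<q^{-m}[2m]$. For $m=2$ we get more precisely
$$\mu\leq\frac{q^4-q^2-2}{q^2(q-1)}<q+1\ .$$

Let us show that $\mu=0$ if $m\geq3$. Call \emph{tangent} a t.i.\ line through $Z$ which meets $B$ exactly once; there are at least $[2m]-\mu$ tangents. Let $t$ be a tangent, with $t\cap B=\{X\}$, and put $f(t):=|B\cap t^\perp|-[2m-1]$. The hyperplanes of $X^\perp$ not containing $X$ are nondegenerate of dimension $2m$, so by induction each contains at least $q[2m-2]$ points of $B$. Every point of $X^\perp\setminus\{X\}$ lies on a fraction $1/q$ of them. Thus $|B\cap X^\perp|\geq1+q^2[2m-2]$, i.e. $|B\setminus X^\perp|\leq d+\mu+q$. It follows that
$$q\big(d+q^{2m-1}+\mu-f(t)\big)=q\,|B\setminus t^\perp|=\sum_{Y\in t}|B\setminus Y^\perp|\leq qd+(d+\mu+q)\ ,$$
and therefore
\begin{equation}\label{descent}
(q-1)\mu-qf(t)\leq q-2\ .
\end{equation}
Now $f(t)$ is the sum of $|B\cap l|-1$ over the lines $l$ with $Z\in l\subset t^\perp$. So the mean of $qf(t)$ over the tangents is at most
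$$\frac{q[2m-1]}{[2m]-\mu}\,\mu\leq\frac{\mu}{1-q^{-m}}\leq\frac{27}{26}\,\mu\ .$$
By \eqref{descent} this forces $\mu\leq1$. If $\mu=1$, exactly one t.i.\ line through $Z$ is not a tangent. A tangent $t$ which is not orthogonal to it has $f(t)=0$, against \eqref{descent}. Hence $\mu=0$.

So \textit{Claim} $1$ applies for every $m\geq2$. The subspace $\Lambda$ which it provides does not contain $Z$, and is thus nondegenerate. Since $|B|\leq b_1+q-1$, \textit{Claim} $2$ gives $B\supseteq P^\perp\setminus\{P\}$ with $P\in\Lambda^\perp$, and $P\neq Z$ because $\mu\leq q$. Then $P^\perp\cap Z^\perp=\Lambda$, so that $d\geq q^{2m}-1$, a contradiction.
\end{proof}

If $|B|=b_1$, the point $Z$ of Proposition \ref{lines} has $\varepsilon(Z)=0$. Then \textit{Claims} $1$ and $2$ give $B=P^\perp\setminus\{P\}$, which proves Theorem \ref{thm1} for $s=1$.

\subsection{Cases $s\geq2$.}\label{sub2}
Assume that Theorem \ref{thm1} holds for $s-1$. It is enough to consider an $s$-blocking set $B$ which is minimal under inclusion.

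\claim{3} We have $|B|\geq b_s$. If $|B|=b_s$, there is a point $Z\notin B$ with $|B\cap Z^\perp|=b_{s-1}$.

\medskip

\noindent\textit{Proof.} By minimality, some t.i.\ $s$-space meets $B$ exactly once. So there are t.i.\ subspaces of dimension $s$ disjoint from $B$. Among all the hyperplanes of all such subspaces, choose $H'$ with $|B\cap H'^\perp|$ minimal. Then $B_{H'}$ is $1$-blocking and is not the whole space. By Proposition \ref{lines}, there is a t.i.\ subspace $H\supset H'$ of dimension $s$, disjoint from $B$, such that
$$|B\cap H'^\perp|-|B\cap H^\perp|\geq q^{2m}-1\ .$$
By the choice of $H'$, the same inequality holds for each of the $[s]$ hyperplanes $H''$ of $H$. The sets $H''^\perp\setminus H^\perp$ are pairwise disjoint, and $|B\cap H^\perp|\geq[2m]$ by Lemma \ref{basic}(b). Hence
$$|B|\geq[2m]+[s](q^{2m}-1)=q^s[2m]=b_s\ .$$
If equality holds, then $|B\cap H^\perp|=[2m]$ and
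$$\sum_{Z\in H}|B\cap Z^\perp|=[s-1]\,b_s+q^{s-1}[2m]=[s]\,b_{s-1}\ .$$
Each term is at least $b_{s-1}$ by induction, so each equals $b_{s-1}$. \hfill{Q.E.D.}

\medskip

From now on let $|B|=b_s$, and call a point $Z\notin B$ \emph{good} if $|B\cap Z^\perp|=b_{s-1}$.

\claim{4} If $Z$ is good, then $B\cap Z^\perp=\Lambda_Z\setminus\Lambda_Z^\perp$ for a subspace $\Lambda_Z\not\ni Z$ of dimension $2m+s-1$, with radical of dimension $s-1$. If $Z'$ is also good, then $\Lambda_Z\cap Z'^\perp\subseteq\Lambda_{Z'}$.

\medskip

\noindent\textit{Proof.} By induction, $B\cap Z^\perp$ projects bijectively onto $B_Z=U_0^\perp\setminus U_0$, where $U_0\subset Z^\perp/Z$ is t.i.\ of dimension $s-1$. So it is the graph of a homogeneous function $g$ on $U_0^\perp\setminus U_0$.

Let $l\subset U_0^\perp$ be a t.i.\ line disjoint from $U_0$. In $l^\perp/l$ choose a t.i.\ subspace of dimension $s-1$ paired perfectly with the image of $U_0$. Its preimage in $Z^\perp/Z$ meets $U_0^\perp$ exactly in $l$. Hence its preimage in $V$ is a t.i.\ subspace of dimension $s+2$ with exactly $q+1$ points of $B$. They form a line by Remark \ref{known}, so $g$ is linear on $l$. The first assertion now follows from Lemma \ref{sign}(b).

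For the second, $\Lambda_Z\cap Z'^\perp$ has dimension greater than $s-1$. So it is spanned by its points outside the radical of $\Lambda_Z$, and these belong to $B\cap Z'^\perp$. \hfill{Q.E.D.}

\medskip

Fix a good point $Z$. Since $s\geq2$, the subspace $Z+\Lambda_Z$ is properly contained in $Z^\perp$. Let $Z'$ be any point of $Z^\perp\setminus(Z+\Lambda_Z)$, and put $t:=Z+Z'$. By \textit{Claim} $4$, the line $t$ misses $B$ and $|B\cap t^\perp|=[2m+s-2]-[s-2]=b_{s-2}$. Therefore
$$\sum_{Y\in t}|B\cap Y^\perp|=b_s+q\,b_{s-2}=(q+1)\,b_{s-1}\ ,$$
and all the points of $t$ are good.

Fix one such line $t$ and a point $X\in B\cap t^\perp$. Choose $Z''\in Z^\perp$ outside the two proper subspaces $Z+\Lambda_Z$ and $Z^\perp\cap X^\perp$. By the previous paragraph, $Z''$ is good. For every $Y\in t$ we have $X\in\Lambda_Y$, and so
$$\Lambda_Y=X+(\Lambda_Y\cap Z''^\perp)\subseteq X+\Lambda_{Z''}=:\Sigma\ .$$
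The hyperplanes $Y^\perp$, $Y\in t$, cover the space. Hence $B\subseteq\Sigma$, where $\dim\Sigma=2m+s$. If a point $Y\in\Sigma\setminus\Sigma^\perp$ were not in $B$, then $B_Y$ would have at most $[2m+s-2]<b_{s-1}$ points, which is impossible. Thus $B\supseteq\Sigma\setminus\Sigma^\perp$. Since $|B|=[2m+s]-[s]$, we conclude that $U:=\Sigma^\perp\subseteq\Sigma$ and $B=U^\perp\setminus U$. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

Put $N:=q^{2n-s}=q^{2m+s-2}$. Let us first check that the bound is attained.

\begin{ex}\rm
The set \eqref{switch} is obtained from $U^\perp\setminus U$ by deleting $q^{s-1}(q+1)$ points and adding $N$ points, so it has $b'_s$ points. It is a cone with vertex $U_0:=L\cap L^\perp$, with the vertex removed. As in Lemma \ref{basic}(a), for any t.i.\ $s$-space $G$ the image of $G\cap U_0^\perp$ in $U_0^\perp/U_0$ contains a line. So, to see that \eqref{switch} is $s$-blocking, we can assume that $s=1$.

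A t.i.\ line contained in $U^\perp$ has at most two points in $U\cup L$. Any other t.i.\ line meets $U^\perp$ in a single point $Y\neq U$. If $Y\in L$, the line meets the hyperplane $L^\perp$ of $Y^\perp$ in a point other than $Y$. In every case the line meets \eqref{switch}.

Finally, \eqref{switch} contains no linear set. Indeed, it does not contain $U^\perp\setminus U$, and any other linear set has at least $qN-[s]>N$ points outside $U^\perp$.
\end{ex}

Now let $B$ be an $s$-blocking set which contains no linear set, with $|B|\leq b'_s$. We shall prove by induction on $s$ that $B$ has the form \eqref{switch}. The symbols $O$ and $o$ refer to $q\to\infty$. They are uniform in $m$, $s$ and $B$, and the inductive hypothesis does not affect them, so a single $q_0$ serves at every step. By Theorem \ref{thm1} we have $|B|=(1+o(1))qN$.

Let $A$ be the matrix of the relation $\perp$ on $B$. By Lemma \ref{eigen}, $A=\rho J+E$, where now
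$$\|\rho J\|=(1+o(1))N\ ,\qquad\|E\|\leq q^{m+s-1}\leq N/q\ .$$
In particular, $B$ has $(1+o(1))qN^2$ ordered pairs of orthogonal points. Call such a pair \emph{full} if its points are distinct and span a line contained in $B$.

\claim{5} All but $o(qN^2)$ of the orthogonal pairs of $B$ are full.

\medskip

\noindent\textit{Proof.} Let $G$ be a random t.i.\ subspace of dimension $s+2$. We always have $|B\cap G|\geq q+1$, and the mean of $|B\cap G|$ is $|B|\,[s+2]/[2m+2s]\leq q+O(1)$. By Markov's inequality and Remark \ref{known}, $B\cap G$ contains a line with probability $1-O(q^{-1/2})$. Hence a random pair of distinct points of $G$ is full with probability at least $(1-o(1))q^{-2s}$. This pair is uniformly distributed among the $(1+o(1))q^{4m+4s-3}$ ordered pairs of distinct orthogonal points of $\mathbb{P}(V)$. So there are at least $(1-o(1))qN^2$ full pairs. \hfill{Q.E.D.}

\medskip

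Let $S$ be the set of nonzero vectors which represent points of $B$.

\claim{6} We have $x+x'\in S$ for all but $o(|S|^2)$ pairs $(x,x')\in S^2$.

\medskip

\noindent\textit{Proof.} Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Then $\|E\|_2\leq\|A\|_2+\|\rho J\|_2=O(\sqrt q\,N)$. Put $E_j:=A^j-(\rho J)^j$. In the expansion of $E_j$, every term except $E^j$ has rank at most one. Hence
$$\|E_2\|_2=O(N^2/\sqrt q)\ ,\qquad\|E_3\|_2=O(N^3/q)\ .$$
Consider the closed walks $P_1\perp P_2\perp P_3\perp P_4\perp P_1$ in $B$. The number of those with given $P_1,P_3$ is the square of the corresponding entry of $A^2$. The matrix $(\rho J)^2$ has constant entries and norm $(1+o(1))N^2$. So, by the Cauchy--Schwarz inequality, there are $(1+o(1))N^4$ closed walks, and for a random one the distribution of $(P_1,P_3)$ is within $o(1)$ of the uniform distribution on $B^2$ in total variation. In particular $P_1\perp P_3$ has probability $o(1)$, and so has $P_2\perp P_4$.

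If $e=o(qN^2)$ is the number of orthogonal pairs which are not full, then the number of closed walks beginning with one of them is at most
$$e\rho^3|B|^2+\sqrt e\,\|E_3\|_2=o(N^4)\ .$$

Let $\mathcal Q$ be the set of $(v_1,v_2,v_3,v_4)\in S^4$ with cyclically consecutive vectors orthogonal and $\omega(v_1,v_3)=-\omega(v_2,v_4)\neq0$. Every closed walk with $P_1\not\perp P_3$ and $P_2\not\perp P_4$ is represented by exactly $(q-1)^3$ elements of $\mathcal Q$, namely $q-1$ for each choice of $v_1$ and $v_3$. Let $\mathcal Q^*\subseteq\mathcal Q$ be the subset where the four consecutive pairs are full. We have seen that $|\mathcal Q^*|=(1-o(1))|\mathcal Q|$. Define
$$\tau(v_1,v_2,v_3,v_4):=(v_1+v_2,\ v_3+v_4,\ v_3-v_4,\ v_1-v_2)\ .$$
On $\mathcal Q$, this map preserves the orthogonality of consecutive vectors and multiplies the two diagonal products by $2$. Since $q$ is odd, it maps $\mathcal Q^*$ injectively into $\mathcal Q$. Hence $Q,\tau Q,\tau^2Q\in\mathcal Q^*$ for all but $o(|\mathcal Q|)$ elements $Q\in\mathcal Q$. For these we have $\tau^3Q\in\mathcal Q$, and the first vector of $\tau^3Q$ is $2(v_1+v_3)$. As $(v_1,v_3)$ is almost uniformly distributed on $S^2$, the claim follows. \hfill{Q.E.D.}

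\claim{7} There is a subspace $\Sigma$ of dimension $2m+s$ with $|B\setminus\Sigma|=o(qN)$.

\medskip

\noindent\textit{Proof.} We use a standard argument, going back to Fournier \cite{F}. Put $\sigma(x):=|S\cap(S+x)|/|S|$. The function $1-\sigma$ is subadditive and invariant under $\F_q^*$. By \textit{Claim} $6$, $\sigma(y)\geq0.9$ for all but $o(|S|)$ vectors $y\in S$. Let $\Sigma:=\{x\in V:\sigma(x)\geq0.8\}$.

If $x,x'\in\Sigma$, then $\sigma(x+x')\geq0.6$. So $x+x'=y-y'$ for some $y,y'\in S$ with $\sigma(y),\sigma(y')\geq0.9$, and $x+x'\in\Sigma$. Thus $\Sigma$ is a subspace. It contains almost all of $S$, and it has at most $5|S|/4$ vectors because $\sum_x\sigma(x)=|S|$. Since $|S|=(1+o(1))q^{2m+s}$, its dimension is $2m+s$. \hfill{Q.E.D.}

\medskip

Define
$$U:=\Sigma^\perp,\quad D:=B\setminus\Sigma,\quad R:=\Sigma\setminus(B\cup U),\quad\delta:=[s]-|U\cap\Sigma|\ .$$
Then $R\neq\emptyset$, since $B$ contains no linear set. Moreover, $\delta=0$ if $U$ is t.i., and $\delta\geq q^{s-1}$ otherwise. From $b_s+\delta-|R|+|D|\leq|B|\leq b'_s$ we get
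\begin{equation}\label{balance}
|D|+\delta-|R|\leq N-q^{s-1}(q+1)\ .
\end{equation}

For $Y\in R$, the subspace $\Sigma_Y:=(\Sigma\cap Y^\perp)/Y$ has dimension $2m+s-2$. As $|B_Y|\geq b_{s-1}$, we have
\begin{equation}\label{rich}
|D\cap Y^\perp|\geq b_{s-1}-[2m+s-2]=N-[s-1]\ .
\end{equation}
Since $\rho|D|=o(N)$, Lemma \ref{eigen}(a) gives $|R|\leq(1+o(1))q^s|D|/N=o(|D|)$. Together with \eqref{balance}, this yields first $|D|\leq(1+o(1))N$, then $|R|\leq(1+o(1))q^s$, and finally
\begin{equation}\label{sizeD}
|D|\leq N+o(q^s)\ .
\end{equation}

\claim{8} There is a subspace $\Sigma^+\supset\Sigma$ of dimension $2m+s+1$ containing at least $N-[s-1]$ points of $D$. If $U$ is t.i., then for every $Y\in R$ the image of $D\cap Y^\perp$ in $Y^\perp/Y$ has at least $N$ points.

\medskip

\noindent\textit{Proof.} Let $Y\in R$. By \eqref{sizeD}, $|B_Y|\leq[2m+s-2]+|D|\leq b_{s-1}+o(q^s)$. If $s\geq2$, this is less than $b'_{s-1}$, because $b'_{s-1}-b_{s-1}\geq q^{s+1}/2$. So, by induction, $B_Y\supseteq\Sigma'\setminus\Sigma'^\perp$ for a subspace $\Sigma'\subseteq Y^\perp/Y$ of dimension $2m+s-1$. For $s=1$ the same holds with $\Sigma'=Y^\perp/Y$.

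If $\Sigma_Y\not\subseteq\Sigma'$, then $|D|\geq N+N/q-[s-1]$, against \eqref{sizeD}. Thus $\Sigma_Y$ is a hyperplane of $\Sigma'$. The $N$ points of $\Sigma'\setminus\Sigma_Y$, except possibly those of $\Sigma'^\perp$, are images of points of $D$. So we can take for $\Sigma^+$ the sum of $\Sigma$ and the preimage of $\Sigma'$. If $U$ is t.i., there are no exceptions, because $\Sigma'^\perp\subseteq\Sigma_Y^\perp=(U+Y)/Y\subseteq\Sigma_Y$. \hfill{Q.E.D.}

\medskip

By \textit{Claim} $8$ we have $|D|+\delta\geq N$ in all cases, and \eqref{balance} gives
\begin{equation}\label{sizeR}
|R|\geq q^{s-1}(q+1)\ .
\end{equation}

\claim{9} The set $R$ spans a subspace $L$ of dimension $s+1$, and $L^\perp\subseteq\Sigma^+$.

\medskip

\noindent\textit{Proof.} Let $K$ consist of $0$ and of the vectors representing points of $R$. By \eqref{sizeR}, $|K|\geq(1-o(1))q^{s+1}$. By \eqref{rich} and \eqref{sizeD}, every vector of $K$, and hence every vector of $K+K$, is orthogonal to all but $o(N)$ points of $D$. Lemma \ref{eigen}(a) then gives $|K+K|\leq(1+o(1))q^{s+1}<\frac32|K|$.

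By a well-known observation of Freiman, $L:=K+K=K-K$ is a subgroup. Indeed, for $x=y-y'$ with $y,y'\in K$, the sets $K+y$ and $K+y'$ lie in $L$, so $|K\cap(K+x)|>|K|/2$. For $x,x'\in L$, the sets $K+x$ and $K+x'$ therefore meet, i.e. $x-x'\in L$. Being invariant under scalars, $L$ is a subspace, and its size shows that $\dim L=s+1$.

A point of $D\setminus L^\perp$ is orthogonal to at most $[s]\leq|R|/2$ points of $R$. Counting the non-orthogonal pairs in $R\times D$, we find $|D\setminus L^\perp|=o(N)$. Thus $L^\perp\cap\Sigma^+$ has at least $(1-o(1))N>[2m+s-2]$ points. Since $\dim L^\perp=2m+s-1$, we get $L^\perp\subseteq\Sigma^+$. \hfill{Q.E.D.}

\medskip

By \textit{Claim} $9$, the subspace $U_0:=(\Sigma^+)^\perp$ is a hyperplane of $U$ contained in $L$. As $L\subseteq\Sigma=U^\perp$, it lies in the radicals of both $U$ and $L$. In particular, $U$ is t.i. Moreover $R\subseteq L\setminus U_0$, and the latter set has $q^{s-1}(q+1)$ points. So \eqref{sizeR} gives $R=L\setminus U_0$, whence $L\cap U=U_0$. Then \eqref{balance} and \textit{Claim} $8$ give $|D|=N$, and $|B|\leq b'_s$ forces $B\cap U=\emptyset$.

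By \textit{Claim} $8$ again, for every $Y\in R$ the set $D$ lies in $Y^\perp$ and projects injectively from $Y$. Hence $D\subseteq L^\perp\setminus U^\perp$, and these two sets coincide because both have $N$ points. No point $Y\in R$ lies in $L^\perp$, since otherwise the lines joining $Y$ to $D$ would each contain $q$ points of $D$. So the radical of $L$ is $U_0$, and $B$ has the form \eqref{switch}. The proof of Theorem \ref{thm2} is complete.

\end{document}
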